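\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\PRAM}{\ensuremath{\mathsf{PRAM}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ex}{\mathrm{Exchange}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Perfect Simulation of Las Vegas Algorithms with Small Messages}
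\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Las Vegas algorithm with certifiable failures becomes zero-error if it is restarted until it succeeds. In a network, every restart has to be announced globally. Fu, Jiang and Yin (2023) showed that the \LOCAL{} model can avoid this, using unbounded messages and exhaustive local search. They asked whether it can be avoided when communication or computation is limited.

We show that it can. Any $t$-round Las Vegas \CONGEST{} algorithm with success probability $\gamma$ can be converted, as a black box, to a zero-error \CONGEST{} algorithm that takes $O(t\log^3 n/\gamma)$ rounds and outputs exactly the distribution of a successful execution. Moreover:
\begin{itemize}
\item $\Omega(t/\gamma)$ rounds are necessary, so the bound is optimal up to the logarithmic factors.
\item The bound holds with high probability even if $\gamma$ is only the success probability within each ball of radius $t\cdot\polylog(n/\gamma)$. The global success probability may be far smaller.
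\item For quantum algorithms, the state conditioned on success can be prepared with inverse-polynomial error in $t\cdot\polylog(n/\gamma)/\sqrt\gamma$ rounds. This is amplitude amplification with no dependence on the diameter.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
The standard way to remove the failures of a Las Vegas algorithm is \emph{rejection sampling}: rerun it with fresh random bits until it succeeds. If one run takes time $t$ and succeeds with probability $\gamma$, this takes expected time $t/\gamma$. The procedure has two virtues:
\begin{itemize}
\item It is \emph{exact}: the output has the distribution of a successful run.
\item It is \emph{black-box}: it does nothing to the algorithm except run it.
\end{itemize}
In a network it also has a defect. A failure at one node must be reported to all nodes, so the running time is at least the diameter.

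Fu, Jiang and Yin~\cite{FJY} removed this defect in the \LOCAL{} model. They kept the first virtue and gave up the second. Their simulation collects complete descriptions of large neighborhoods and enumerates the random choices in them. They closed with the question of whether perfect simulation extends to models that charge for communication or computation, such as \CONGEST{} and \PRAM{}.

\paragraph{The \CONGEST{} model.}
The network is a connected graph $G=(V,E)$ on $n\ge2$ nodes with $O(\log n)$-bit identifiers, local inputs and private randomness. In each synchronous round a node may send $\Theta(\log n)$ bits to each neighbor~\cite{Peleg}. The \LOCAL{} model is the same without the limit on message size.

In a \emph{$t$-round Las Vegas algorithm} $\A$, where $t\ge1$, each node $v$ draws a random \emph{seed} $X_v$ from a finite distribution $\nu_v$. After $t$ rounds it returns an output $Y_v$ and a flag $F_v\in\{0,1\}$, with $F_v=1$ reporting a failure. The algorithm \emph{succeeds} if all flags are $0$. A simulation is \emph{black-box} if it accesses $\A$ only by drawing seeds and by \emph{runs} of $\A$ in which each node uses one of the seeds it has drawn.

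A node of the simulation may fall idle, be woken by a message, and revise its output. The simulation has \emph{terminated} when all nodes are idle and no message is in transit. The exact samplers of~\cite{GJL,FJY} also revise outputs in this way, and Proposition~\ref{prop:halt} shows that a fast black-box simulation has to.

Our question is the following.
\begin{quote}
\emph{Can a network do rejection sampling at its usual cost, with small messages and no global coordination?}
\end{quote}
The answer is yes, up to logarithmic factors.

\begin{theorem}[main theorem, informal]\label{thm:informal}
Any $t$-round Las Vegas \CONGEST{} algorithm with success probability $\gamma$ has a black-box zero-error \CONGEST{} simulation whose output is distributed exactly as that of a successful run. The simulation terminates within $O(t\log^3n/\gamma)$ rounds, in expectation and with high probability. In general $\Omega(t/\gamma)$ rounds are necessary.
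\end{theorem}

The difficulty is that no node can learn what the constraints around it are, since a neighborhood may hold far more input than its edges can carry. All that can be observed is which flags are raised on a few assignments of seeds. From these observations one must repair the failures, and also cancel exactly the bias that the repairs introduce.

\subsection{A sampling local lemma in the \CONGEST{} model}
Fix the network and the inputs, and let $\nu=\prod_v\nu_v$. The flag $F_v$ is a function of the seeds in the ball $B_t(v)$ of radius $t$. For $S\subseteq V$ define
\[
\Omega_S\triangleq\{x\mid F_v(x)=0\text{ for all }v\in S\},\qquad
Z(S)\triangleq\nu(\Omega_S),\qquad
\mu_S\triangleq\nu(\,\cdot\mid\Omega_S).
\]
The target distribution is $\mu\triangleq\mu_V$. We call $\A$ \emph{$(\rho,\gamma)$-satisfiable} if $Z(B_\rho(v))\ge\gamma$ for every $v\in V$. This holds for every $\rho$ when $Z(V)\ge\gamma$. Throughout, $c\ge1$ is an arbitrary constant, and the nodes know $n$, $t$ and $\gamma\in(0,1]$.

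\begin{theorem}[\CONGEST{} sampling lemma]\label{thm:sampling}
There are a radius $\rho=O(t\log^2n\log\frac2\gamma)$ and a black-box \CONGEST{} algorithm with the following properties. If $\A$ is $(\rho,\gamma)$-satisfiable, then $Z(V)>0$, and the algorithm terminates almost surely with seeds distributed exactly as $\mu$. Furthermore:
\begin{enumerate}
\item With probability at least $1-n^{-c}$, it terminates within $O(t\log^3n/\gamma)$ rounds and makes $O(\log^2n/\gamma)$ runs of $\A$.
\item If $Z(V)\ge\gamma$, its expected number of rounds is $O(t\log^3n/\gamma)$.
\item In the \LOCAL{} model, the number of rounds in item~1 can be reduced to $O(t\log^3n\log\frac2\gamma)$.
\end{enumerate}
\end{theorem}

The hypothesis is local, so the theorem applies where global rejection sampling is useless. On a planar grid, for example, every node may fail with probability $1/(t^2\,\polylog\,n)$. Then $\gamma=1/2$ is admissible, while $Z(V)$ can be as small as $\exp(-n/(t^2\,\polylog\,n))$.

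For comparison with item~3, the simulation of~\cite{FJY} assumes $Z(V)\ge\gamma$ and takes $t\cdot\widetilde O(\log^{12}n\log^4\frac1\gamma)$ rounds with high probability.

\begin{remark}
Outside the runs of $\A$, our algorithm performs only breadth-first searches and Boolean aggregations, except in an event of probability at most $n^{-c}$. It therefore also answers the question for the \PRAM{}. Suppose that a round of $\A$ can be executed with polylogarithmic depth and work $W\ge|V|+|E|$. Then with high probability the simulation has depth $t\cdot\polylog(n/\gamma)$ and work $tW\cdot\polylog(n/\gamma)/\gamma$.
\end{remark}

\subsection{Perfect simulation via the \CONGEST{} sampling lemma}
\begin{theorem}[formal restatement of Theorem~\ref{thm:informal}]\label{thm:formal}\leavevmode
\begin{enumerate}
\item Let $\A$ be a $t$-round Las Vegas \CONGEST{} algorithm with success probability at least $\gamma$. There is a black-box \CONGEST{} algorithm whose output has the distribution of $(Y_v)_{v\in V}$ conditioned on success. It terminates within $O(t\log^3n/\gamma)$ rounds, both in expectation and with probability at least $1-n^{-c}$.
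\item Let $t\ge2$ and $\gamma=1/N$ for an integer $N\le n$. There are such an $\A$ and a class of inputs on the $n$-node path with the following property. Every \CONGEST{} algorithm, black-box or not, needs $\Omega(t/\gamma)$ rounds to produce with probability $2/3$ the output of some successful run.
\end{enumerate}
\end{theorem}
\begin{proof}
For item~1, apply Theorem~\ref{thm:sampling} and run $\A$ on the resulting seeds. If the sampler later wakes the network and changes the seeds, run $\A$ once more. Item~2 is proved in Section~\ref{sec:lower}.
\end{proof}

In particular, the polylogarithmic dependence on $1/\gamma$ in~\cite{FJY} is impossible with small messages. Section~\ref{sec:lower} also shows that the radius in Theorem~\ref{thm:sampling} is optimal up to a factor $O(\log^2n)$.

\subsection{Removing postselection from quantum algorithms}
In the quantum \CONGEST{} model, messages consist of $O(\log n)$ qubits, inputs are classical, and there is no prior entanglement. After deferring measurements, a $t$-round algorithm is a unitary $U$ applied to a product state $\ket0$, and each node has a flag qubit. Now $Z(S)$ denotes the probability that all flags in $S$ are measured as $0$. The \emph{postselected state} is the state conditioned on all flags being $0$.

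A quantum algorithm has no seeds that could be stored and tested again. Nevertheless, a version of our method applies.

\begin{theorem}[quantum simulation]\label{thm:quantum}
There are a radius $\rho=O(t\log^3n\log^2\frac2\gamma)$ and a quantum \CONGEST{} algorithm, which accesses the given algorithm only through $U$ and $U^\dagger$, with the following property. If $Z(B_\rho(v))\ge\gamma$ for all $v$, then all nodes halt after
\[
O\!\left(t\log^5n\,\log^2\tfrac2\gamma\big/\sqrt\gamma\right)
\]
rounds, holding a state within trace distance $n^{-c}$ of the postselected state.
\end{theorem}

The factor $1/\sqrt\gamma$ is necessary up to logarithms (Section~\ref{sec:lower}). The theorem also has a consequence for circuits.

\begin{corollary}\label{cor:circuit}
Consider a depth-$t$ circuit of two-qubit gates on the edges of a bounded-degree graph, applied to $\ket{0^n}$, after which some qubits are postselected on $0$. Suppose that the postselection succeeds with probability at least $\gamma$ within each ball of radius $\rho$, with $\rho$ as in Theorem~\ref{thm:quantum}. Then a unitary circuit on the same graph prepares the postselected state within trace distance $n^{-c}$. It has depth $t\cdot\polylog(n/\gamma)/\sqrt\gamma$ and uses $\polylog(n/\gamma)$ ancillas per vertex.
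\end{corollary}

\section{Preliminary}
\subsection{Graph and constraint notations}
For $C\subseteq V$, let $B_s(C)\triangleq\{v\mid\dist(v,C)\le s\}$. When $C$ is clear we write $D(v)\triangleq\dist(v,C)$. The function $Z$ is non-increasing, $Z(\emptyset)=1$, and
\begin{equation}\label{eq:indep}
Z(S_1\cup S_2)=Z(S_1)Z(S_2)\qquad\text{whenever }\dist(S_1,S_2)>2t.
\end{equation}
Given a width $w$ and disjoint sets $S,C\subseteq V$ with $C\ne\emptyset$, we always write
\begin{equation}\label{eq:sets}
S'\triangleq S\cup C,\qquad T\triangleq S\cap B_w(C),\qquad T'\triangleq T\cup C,\qquad S^{\mathrm{far}}\triangleq S\setminus B_{w+2t}(C).
\end{equation}
Thus $T$ and $T'$ are the parts of $S$ and $S'$ that lie near $C$.

\subsection{Network decomposition}
\begin{definition}[schedule]
A \emph{$w$-schedule} with $L$ colors and depth $d\ge w$ is a partition of $V$ into nonempty \emph{clusters}. Each cluster $C$ has a color in $\{1,\dots,L\}$ and a \emph{region} $P_C\supseteq B_{w+2t}(C)$, which is spanned by a rooted tree in $G$ of depth at most $d$. Regions of the same color are disjoint.
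\end{definition}

The next lemma follows from the partition of Miller, Peng and Xu~\cite{MPX}. A proof is in Appendix~\ref{app:schedule}.

\begin{lemma}\label{lem:schedule}
There is an $L=O(\log n)$, depending only on $n$ and $c$, such that for every $w\ge t$ a $w$-schedule with $L$ colors and depth $d=O(w\log n)$ can be computed in $O(Ld)$ \CONGEST{} rounds. The construction fails with probability at most $n^{-c-6}$, and in that case some node detects the failure.
\end{lemma}

\subsection{Bernoulli factories and amplitude amplification}
We use two published tools.

\begin{lemma}[Huber~\cite{Huber}]\label{lem:factory}
For every $M>1$ there is a procedure that, given independent flips of a coin of unknown bias $b\in[0,\frac1{2M}]$, outputs $1$ with probability exactly $Mb$. It uses at most $19M$ flips in expectation.
\end{lemma}

\begin{lemma}[Yoder, Low and Chuang~\cite{YLC}]\label{lem:ylc}
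Let $\Pi$ be a projector with $\|\Pi\ket0\|^2\ge\gamma$, and let $0<\eta\le\frac12$. A sequence of $O(\gamma^{-1/2}\log\frac1\eta)$ gates of the forms $e^{i\alpha\Pi}$ and $e^{i\alpha\ket0\bra0}$ maps $\ket0$ to within distance $\eta$ of $\Pi\ket0/\|\Pi\ket0\|$, up to a global phase. The angles depend only on $\gamma$ and $\eta$.
\end{lemma}

\section{Exposition of the Algorithm: Special Case}\label{sec:special}
We first consider a single cluster. We hold a sample $x\sim\mu_S$, and we want to turn it into a sample from $\mu_{S'}$ by acting only near $C$.

\subsection{Warm-up: Exchanging at a fixed cut}
The nodes near $C$ can draw a second assignment $y\sim\mu_{T'}$ by rejection sampling among themselves. This assignment is valid on $C$ and around it. Now exchange the seeds of $x$ and $y$ inside a ball $B_s(C)$. Flags well inside the ball trade values between the two assignments, and flags well outside it keep their values. Only the flags near the boundary can go wrong.

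For one radius $s$ this may happen with constant probability, so we try many radii. The radius must then be chosen without biasing the result. We choose it so that the exchange can be undone.

\subsection{Exchanging at the first clean cut}
Fix an integer $r\ge\max\{1,4\ln\frac1\gamma\}$ and let $w\triangleq(4r+1)t$. For $1\le i\le r$, define the \emph{cut} $s_i\triangleq4ti$ and its \emph{layer}
\begin{equation}\label{eq:layer}
\Lambda_i\triangleq\{v\in S\mid s_i-t<D(v)\le s_i+t\}.
\end{equation}
Let $\sigma_i(x,y)$ be the pair obtained from $(x,y)$ by exchanging the two seeds at every node of $B_{s_i}(C)$.

\begin{definition}[exchange]
Cut $i$ is \emph{clean} for $(x,y)$ if \emph{both} components of $\sigma_i(x,y)$ lie in $\Omega_{\Lambda_i}$. If some cut is clean, then $\Ex(x,y)\triangleq\sigma_i(x,y)$ for the least such $i$.
\end{definition}

The second component will be discarded. Testing it anyway is what makes the map invertible.

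\begin{lemma}[exchange lemma]\label{lem:exchange}
Suppose that $Z(B_w(C))\ge\gamma$. Let $H\triangleq\Omega_S\times\Omega_{T'}$ and $H'\triangleq\Omega_{S'}\times\Omega_T$.
\begin{enumerate}
\item $\Ex$ is a bijection from the pairs in $H$ that have a clean cut to the pairs in $H'$ that have a clean cut. It preserves $\nu\otimes\nu$, and its inverse is again $\Ex$.
\item In each of $H$ and $H'$, the pairs with no clean cut have $\nu\otimes\nu$-measure at most $2^{-r}Z(S^{\mathrm{far}})$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:analysis-exchange}. Comparing the measures of $H$ and $H'$ gives, for every $\theta\ge2^{-r}$,
\begin{equation}\label{eq:star}
\bigl|Z(S)Z(T')-Z(S')Z(T)\bigr|\le\theta\,Z(S^{\mathrm{far}})\qquad\text{whenever }Z(B_w(C))\ge\gamma.
\end{equation}

\subsection{A local lemma for balls}
To turn item~2 of Lemma~\ref{lem:exchange} into a probability bound, we need $Z(S)/Z(S^{\mathrm{far}})$ to be not too small. This is immediate if $Z(V)\ge\gamma$. Under the local hypothesis it follows from the next lemma, which is proved in Section~\ref{sec:analysis-insertion}. The lemma is stated abstractly so that it also covers the quantum case.

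\begin{lemma}[local lemma for balls]\label{lem:balls}
Let $Z:2^V\to[0,1]$ be non-increasing, with $Z(\emptyset)=1$, and let it satisfy~\eqref{eq:indep}. Suppose that $G$ has a $w$-schedule with $L$ colors and depth $d$, and let $\beta\triangleq\gamma^L/2$. Suppose also that $Z(B_{2d}(v))\ge\gamma$ for all $v$, and that~\eqref{eq:star} holds for all disjoint $S,C$ with some $\theta\le\beta\gamma/(2n)$. Then
\[
Z(S)\ge\beta\,Z(S\setminus B_d(u))\qquad\text{for all }S\subseteq V\text{ and }u\in V.
\]
In particular $Z(V)>0$. Also, if $C$ is a cluster disjoint from $S$, then $Z(S)\ge Z(S')\ge\beta Z(S^{\mathrm{far}})$.
\end{lemma}

\section{The Main Algorithm: General Case}\label{sec:main}
The algorithm has three phases.
\begin{itemize}
\item \textbf{Clustering}: compute a schedule.
\item \textbf{Insertion}: add the clusters one color at a time, using the exchange of Section~\ref{sec:special}. The result is close to $\mu$, and its bias has an exact description.
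\item \textbf{Auditing}: with small probability, wake the whole network and cancel that bias.
\end{itemize}
Take $L$ from Lemma~\ref{lem:schedule}, and set $\eta\triangleq n^{-c-6}$, $\beta\triangleq\gamma^L/2$ and $K\triangleq\lceil\gamma^{-1}\ln\frac1\eta\rceil$. Let $r$ be the least positive integer such that
\begin{equation}\label{eq:r}
r\ge4\ln\tfrac1\gamma\qquad\text{and}\qquad\theta\triangleq4(r+1)2^{-r}\le\eta\beta\gamma .
\end{equation}
Then $r=O(\log n\log\frac2\gamma)$. Let $w=(4r+1)t$, take $d$ from Lemma~\ref{lem:schedule}, and set $\rho\triangleq2d$. If $\A$ is $(\rho,\gamma)$-satisfiable, then all hypotheses of Lemma~\ref{lem:balls} hold.

\subsection{The \emph{Clustering} phase}
The nodes run the algorithm of Lemma~\ref{lem:schedule}. A node that detects a failure raises an \emph{alarm}. An alarm is only recorded locally, and it is acted on in the last phase.

For the analysis, fix a valid schedule. List its clusters as $C_1,\dots,C_m$ in order of color, and let $S_j\triangleq C_1\cup\dots\cup C_j$.

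\subsection{The \emph{Insertion} phase}
This phase is the \emph{forward pass} of Algorithm~\ref{alg:forward}. The algorithm is written sequentially, but clusters of the same color are processed simultaneously.

\begin{algorithm}[H]
\caption{The forward pass}\label{alg:forward}
draw $X\sim\nu$\;
\For{$j=1,\dots,m$, with $S=S_{j-1}$ and $C=C_j$}{
draw $K$ independent assignments from $\nu$, and let $\widetilde X$ be the first one in $\Omega_{T'}$\;
\eIf{$\widetilde X$ does not exist, or $(X,\widetilde X)$ has no clean cut}{raise an alarm\;}{replace $X$ by the first component of $\Ex(X,\widetilde X)$\;}
}
\end{algorithm}

We also need a \emph{backward pass}. It starts from a given $X\in\Omega_V$ and executes the same loop for $j=m,\dots,1$, with $\Omega_T$ in place of $\Omega_{T'}$. Its only use is to see whether it raises an alarm.

Consider the experiment of drawing $x\sim\mu$ and running the backward pass from $x$. Let $b$ be the probability of an alarm. Let $\mu^-$ and $\mu^+$ be the laws of $x$ given an alarm and given no alarm, respectively. Then
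\begin{equation}\label{eq:mixture}
\mu=(1-b)\,\mu^++b\,\mu^- ,
\end{equation}
where the last term is absent if $b=0$.

\begin{lemma}\label{lem:insertion}
Suppose that $\A$ is $(\rho,\gamma)$-satisfiable.
\begin{enumerate}
\item Each pass can be executed with $L(K+2)$ runs of $\A$, in $\tau=O(L(d+Kt))$ \CONGEST{} rounds or in $O(Ld)$ \LOCAL{} rounds.
\item The forward pass raises an alarm with probability at most $4n\eta$, and $b\le4n\eta$.
\item Conditioned on no alarm, the result of the forward pass has law exactly $\mu^+$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:analysis-insertion}.

\subsection{The \emph{Auditing} phase}
By~\eqref{eq:mixture}, it remains to replace the result by a sample from $\mu^-$ with probability exactly $b$. No node knows $b$, but the network as a whole can flip a coin of bias $b$.

Each node independently \emph{requests an audit} with probability $n^{-c-2}$. The probability that some node does so is a known number $a$, with
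\[
n^{-c-2}\le a\le n^{-c-1}\qquad\text{and hence}\qquad b\le4n\eta\le a/2 .
\]
A node with neither an alarm nor a request falls idle. Any other node floods the network with a wake-up message. If this happens, the nodes elect a leader, build a spanning tree, and find out whether an alarm was raised, all in $O(n)$ rounds. They then proceed as follows.
\begin{itemize}
\item \emph{If there was an alarm}, they replace $X$ by a sample from $\mu$ obtained by global rejection sampling.
\item \emph{Otherwise}, the leader runs the procedure of Lemma~\ref{lem:factory} with $M=1/a$. For each flip, the network draws a fresh $x\sim\mu$ by global rejection sampling and runs the backward pass from $x$. The flip is heads if that pass raises an alarm. If the procedure outputs $0$, then $X$ is kept. If it outputs $1$, then $X$ is replaced by the $x$ of the first flip that was heads.
\end{itemize}
The procedure never outputs $1$ on a coin of bias $0$, so it outputs $1$ only after seeing heads. The last step is therefore well defined.

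\subsection{Wrapping up (Proof of Theorem~\ref{thm:sampling})}
Lemma~\ref{lem:balls} gives $Z(V)>0$, so the algorithm terminates almost surely.

\paragraph{Exactness.}
Given an alarm in the first two phases, the output has law $\mu$. Now condition on a valid schedule and on no alarm in the forward pass, so that $X\sim\mu^+$. Independently of $X$, a replacement occurs with probability $a\cdot(b/a)=b$. The output of the factory depends only on the outcomes of the flips and on its own randomness. Given these, the sample behind the first heads has law $\mu^-$. By~\eqref{eq:mixture}, the output has law $\mu$.

\paragraph{High-probability bounds.}
The network is woken with probability at most $\eta+4n\eta+a\le n^{-c}$. Otherwise it terminates after $O(\tau)$ rounds, where
\[
\tau=O\!\left(t\log^3n\log\tfrac2\gamma+t\log^2n/\gamma\right)=O(t\log^3n/\gamma).
\]
Together with item~1 of Lemma~\ref{lem:insertion}, this proves items~1 and~3.

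\paragraph{Expected time.}
Suppose that $Z(V)\ge\gamma$. The global trials are made in batches of $n$. In a batch, the network runs $\A$ on $n$ assignments and pipelines the $n$ outcomes through the spanning tree in $O(n)$ rounds. During an audit, it then runs the backward pass from each successful assignment and pipelines those outcomes too. Thus a trial costs $O(t)$ rounds amortized, and a flip costs a further $\tau$ rounds.

The factory needs at most $19/a$ flips in expectation. By Wald's identity, these need at most $19/(a\gamma)$ trials in expectation. The last batch wastes at most $n$ trials and $n$ passes. So an audit takes $O(t/(a\gamma)+\tau/a+n\tau)$ rounds in expectation. It occurs with probability at most $a\le1/n$, and so it contributes $O(\tau)$.

An alarm occurs with probability at most $5n\eta\le1/n$ and costs $O(nt+t/\gamma)$ rounds in expectation. It also contributes $O(\tau)$. This proves item~2.\qed

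\section{The Quantum Algorithm}\label{sec:quantum}
Let $\Pi_v$ be the projector onto flag value $0$ at $v$, conjugated by $U$ so that it acts before the algorithm is run. The projectors $\Pi_v$ commute, and $\Pi_v$ acts only on the registers in $B_t(v)$. With $\Pi_S\triangleq\prod_{v\in S}\Pi_v$ we have $Z(S)=\|\Pi_S\ket0\|^2$, so $Z$ is non-increasing and satisfies~\eqref{eq:indep}. Let $\ket{\psi_S}$ be the normalization of $\Pi_S\ket0$. The postselected state is $U\ket{\psi_V}$.

\subsection{Exchanging at the first empty annulus}
We cannot test a cut and then go back, because the flag projectors before and after an exchange do not commute. Instead, we look for an annulus on which two copies of the system are both still in the state $\ket0$.

Keep $r$ and $\theta$ as in~\eqref{eq:r}, but now let $\ell\triangleq4t(r+1)$ and $w\triangleq(r+1)\ell$. For $1\le k\le r$, define the annulus
\[
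M_k\triangleq\{v\mid k\ell<D(v)\le k\ell+4tr\}.
\]
On two copies of all the registers, let $E_k$ be the projector onto the states in which both copies are $\ket0$ throughout $M_k$. Let $W_s$ swap the two copies at every node of $B_s(C)$. Define
\[
R_k\triangleq E_k\prod_{j<k}(1-E_j),\qquad R_\infty\triangleq\prod_{j\le r}(1-E_j),\qquad
\mathcal V\triangleq R_\infty+\sum_{k=1}^rW_{k\ell}R_k .
\]
The projectors $R_1,\dots,R_r,R_\infty$ sum to the identity and commute with every $W_s$. Hence $\mathcal V$ is unitary.

\begin{lemma}[quantum exchange lemma]\label{lem:qexchange}
Suppose that $Z(B_w(C))\ge\gamma$. Let $\Psi\triangleq\Pi_S\ket0\otimes\Pi_{T'}\ket0$ and $\Psi'\triangleq\Pi_{S'}\ket0\otimes\Pi_T\ket0$. Then
\[
\|\mathcal V\Psi-\Psi'\|\le\tfrac\theta2\sqrt{Z(S^{\mathrm{far}})} .
\]
\end{lemma}

The proof is in Section~\ref{sec:analysis-exchange}.

\subsection{Wrapping up (Proof of Theorem~\ref{thm:quantum} and Corollary~\ref{cor:circuit})}
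Compute a $w$-schedule, and let $\rho\triangleq2d=O(t\log^3n\log^2\frac2\gamma)$. Start the first copy in $\ket0$. For $j=1,\dots,m$, with $S=S_{j-1}$ and $C=C_j$, prepare $\ket{\psi_{T'}}$ on a fresh second copy of the region $P_C$ by Lemma~\ref{lem:ylc}, and then apply $\mathcal V$. At the end, apply $U$ to the first copy.

\paragraph{Accuracy.}
Both $\|\Psi\|^2=Z(S)Z(T')$ and $\|\Psi'\|^2=Z(S')Z(T)$ are at most $Z(S^{\mathrm{far}})$. So Lemma~\ref{lem:qexchange} implies~\eqref{eq:star}, and Lemma~\ref{lem:balls} applies. It gives $\|\Psi\|^2\ge\beta\gamma Z(S^{\mathrm{far}})$ in every step. After normalizing,
\[
\bigl\|\mathcal V\ket{\psi_S}\ket{\psi_{T'}}-\ket{\psi_{S'}}\ket{\psi_T}\bigr\|
\le\frac{2\|\mathcal V\Psi-\Psi'\|}{\|\Psi\|}\le\frac\theta{\sqrt{\beta\gamma}}\le\eta .
\]
The preparation of $\ket{\psi_{T'}}$ has error at most $\eta$ as well. Errors add under unitaries. Including the failure probability of the schedule, the final trace distance is at most $(2n+1)\eta\le n^{-c}$.

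\paragraph{Implementation.}
Both operations of step $j$ act within $P_C$, so clusters of the same color are processed simultaneously.

To apply $e^{i\alpha\Pi_{T'}}$, apply $U$ to the second copy, compute reversibly along the tree of $P_C$ whether all flags in $T'$ are $0$, apply the phase at the root, uncompute, and apply $U^\dagger$. One application of $U$ and one of $U^\dagger$ serve all regions of the color. The gate $e^{i\alpha\ket0\bra0}$ on $P_C$ is done in the same way without $U$. Each gate takes $O(d)$ rounds.

To apply $\mathcal V$, each node computes reversibly whether its two registers are both $\ket0$. The $r$ conjunctions over the annuli are pipelined to the root. The root sends back the least $k$ for which the conjunction holds, if there is one, and the nodes of $B_{k\ell}(C)$ swap their two registers. Swapping does not change whether both registers of a node are $\ket0$, so all work qubits can then be uncomputed exactly. This takes $O(d)$ rounds.

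The total is $O(Ld\gamma^{-1/2}\log n)$ rounds, which proves Theorem~\ref{thm:quantum}.

For Corollary~\ref{cor:circuit}, fix a schedule in advance. Each vertex needs $L$ extra copies of its qubit and $O(r)$ work qubits. Each round outside $U$ and $U^\dagger$ is a circuit of depth $\polylog(n/\gamma)$.\qed

\section{Related Work and Discussions}
The closest work is that of Fu, Jiang and Yin~\cite{FJY}. We take from it the problem, and the observation that a satisfiable shell contains many layers that seldom fail. They use such layers to construct a new bad event that enforces decay of correlation, which requires knowing the constraints. We use them as places to exchange two samples, which requires only testing the constraints. Earlier, Ghaffari, Harris and Kuhn~\cite{GHK} related the two kinds of Las Vegas \LOCAL{} algorithms without preserving the output distribution.

Exact distributed samplers were known for particular classes of distributions. Feng and Yin~\cite{FY} treat strong spatial mixing in the \LOCAL{} model. Partial rejection sampling~\cite{GJL} and distributed coupling from the past~\cite{PS} give \CONGEST{} samplers for certain spin systems, such as the hardcore model at small fugacity.

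In the sequential setting, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} sample exactly when $4\mathrm ep(\Delta+1)^2\le1$, where $p$ is the violation probability and $\Delta$ is the dependency degree. Achlioptas~\cite{Ach} and Jain, Mizgerd and Pham~\cite{JMP} give approximate samplers that extend to asymmetric criteria. Like ours, these algorithms insert constraints gradually, following Wang and Yin~\cite{WY}. Their hypotheses are incomparable with ours. They involve only distance two in the dependency graph, but they require every bad event to be unlikely.

Exchanging two independent samples on a random region is a classical device in statistical physics~\cite{vdB,Hou,She}. Making an approximate sampler exact by a rare, expensive correction is also known; see G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP}, whose correction computes the residual distribution. So is the use of Bernoulli factories for exact sampling~\cite{FH}. In our setting the backward pass gives black-box access to the residual.

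Distributed amplitude amplification~\cite{LM,AdV} is coordinated by a leader, and its cost includes the diameter. Fraigniaud, Luce, Magniez and Todinca~\cite{FLMT} remove the diameter for cycle detection, where clusters can be searched independently. Theorem~\ref{thm:quantum} has to assemble one consistent state across the clusters.

\paragraph{Discussion of the current result.}
Our results show that global coordination is worth at most polylogarithmic factors for rejection sampling and for amplitude amplification, when failures are certified locally. Three limitations remain.
\begin{itemize}
\item Our tail bound is for a failure probability $n^{-c}$ fixed in advance, whereas that of~\cite{FJY} holds for all failure probabilities at once. Our bound on the expected time needs $Z(V)\ge\gamma$.
\item The quantum simulation is approximate.
\item The radius $\rho$ depends on $n$. We do not know whether a black-box \CONGEST{} sampler with polylogarithmic overhead exists under the condition of~\cite{LWYZZ} alone.
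\end{itemize}

\section{Analysis of Exchange}\label{sec:analysis-exchange}
Both exchange lemmas use the following estimate. Let $\Lambda_1,\dots,\Lambda_r\subseteq B_w(C)$ be at pairwise distance more than $2t$, and suppose that $Z(B_w(C))\ge\gamma$. By~\eqref{eq:indep}, $\prod_iZ(\Lambda_i)\ge\gamma$. Applying the AM--GM inequality twice,
\begin{equation}\label{eq:layers}
\prod_{i=1}^r\bigl(1-Z(\Lambda_i)^2\bigr)\le\Bigl(1-\frac1r\sum_{i=1}^rZ(\Lambda_i)^2\Bigr)^r\le\bigl(1-\gamma^{2/r}\bigr)^r\le\Bigl(\frac{2\ln(1/\gamma)}r\Bigr)^r\le2^{-r}.
\end{equation}

\subsection{Exchanging seeds (Proof of Lemma~\ref{lem:exchange})}
\paragraph{Item 1.}
Let $(x,y)\in H\cup H'$ have least clean cut $i$, and let $(x',y')\triangleq\sigma_i(x,y)$. Call $v$ \emph{inner} if $D(v)\le s_i-t$, and \emph{outer} if $D(v)>s_i+t$. There are three kinds of nodes.
\begin{itemize}
\item On the inner nodes, $S$ agrees with $T$ and $S'$ agrees with $T'$. For these nodes, $F_v(x')=F_v(y)$ and $F_v(y')=F_v(x)$.
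\item On the outer nodes, $S$ agrees with $S'$ and $T$ agrees with $T'$. For these nodes, $F_v(x')=F_v(x)$ and $F_v(y')=F_v(y)$.
\item On the remaining nodes, all four sets agree with $\Lambda_i$. The flags in $\Lambda_i$ vanish on $x'$ and $y'$, because cut $i$ is clean.
\end{itemize}
Hence $(x,y)\in H$ implies $(x',y')\in H'$, and $(x,y)\in H'$ implies $(x',y')\in H$.

Cut $i$ is clean for $(x',y')$, because $\sigma_i(x',y')=(x,y)$ and $x,y\in\Omega_T\subseteq\Omega_{\Lambda_i}$. For $j<i$, the flags in $\Lambda_j$ depend only on seeds in $B_{s_i}(C)$. There $(x',y')$ equals $(y,x)$, and cleanness is symmetric in the two assignments. So cut $j$ is not clean for $(x',y')$. Therefore $\Ex(x',y')=(x,y)$. Finally, $\nu(x')\nu(y')=\nu(x)\nu(y)$ because $\nu$ is a product measure.

\paragraph{Item 2.}
Let $(x,y)\sim\nu\otimes\nu$. Then $\sigma_i(x,y)\sim\nu\otimes\nu$, so cut $i$ is clean with probability $Z(\Lambda_i)^2$. This event depends only on the seeds of nodes with $s_i-2t<D(v)\le s_i+2t$. These shells are disjoint and lie in $B_{w+t}(C)$.

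The event $x\in\Omega_{S^{\mathrm{far}}}$ depends only on seeds outside $B_{w+t}(C)$, and it contains both $H$ and $H'$. So the measure in question is at most $Z(S^{\mathrm{far}})\prod_i(1-Z(\Lambda_i)^2)$. Now apply~\eqref{eq:layers}.\qed

\subsection{Exchanging quantum registers (Proof of Lemma~\ref{lem:qexchange})}
Let $\widehat\Pi_v\triangleq\Pi_v\otimes\Pi_v$. It commutes with $W_s$ whenever $B_t(v)$ lies entirely inside or entirely outside $B_s(C)$. Define
\[
\Gamma_k\triangleq\{v\in S\mid k\ell-t<D(v)\le k\ell+4tr+t\},\qquad
Q_k\triangleq\prod_{v\in\Gamma_k}\widehat\Pi_v,\qquad
\Gamma\triangleq\bigcup_{k=1}^r\Gamma_k\subseteq T .
\]
Both $Q_k$ and $E_k$ act on the shell $k\ell-2t<D(v)\le(k+1)\ell-2t$. These shells are disjoint, and $W_{k\ell}$ commutes with $Q_j$ for all $j\ne k$.

\paragraph{An approximate commutation.}
We first show that
\begin{equation}\label{eq:comm}
\bigl\|\,[W_{k\ell},\,E_kQ_kE_k]\,\bigr\|\le2\cdot2^{-r}.
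\end{equation}
Place cuts $s_i\triangleq k\ell+(4i-2)t$ for $1\le i\le r$, and define their layers $\Lambda_i$ by~\eqref{eq:layer}. The projectors $N_i\triangleq1-\prod_{v\in\Lambda_i}\widehat\Pi_v$ act on disjoint subsets of $M_k$. Let $Q^\circ$ be the product of $\widehat\Pi_v$ over the nodes of $\Gamma_k$ that lie in no layer. All these projectors commute, and
\[
Q_k=Q^\circ\prod_{i=1}^r(1-N_i)=\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\,Q^\circ N_I,\qquad\text{where }N_I\triangleq\prod_{i\in I}N_i .
\]
Suppose that $I$ omits some index $i$. Then $Q^\circ N_I$ involves no node of $\Lambda_i$, so it commutes with $W_{s_i}$. Swapping acts trivially where both copies are $\ket0$, so $W_{s_i}E_k=W_{k\ell}E_k$. Both swaps commute with $E_k$. Hence $E_kQ^\circ N_IE_k$ commutes with $W_{k\ell}$.

Only the term $I=\{1,\dots,r\}$ remains. For that term,
\[
0\preceq E_kQ^\circ N_IE_k\preceq E_kN_IE_k=\prod_{i=1}^r\bigl(1-Z(\Lambda_i)^2\bigr)\,E_k .
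\]
By~\eqref{eq:layers} it has norm at most $2^{-r}$, which proves~\eqref{eq:comm}.

\paragraph{Factoring the states.}
Define
\[
\xi\triangleq\Pi_{S\setminus\Gamma}\ket0\otimes\Pi_{T'\setminus\Gamma}\ket0,\qquad
\xi'\triangleq\Pi_{S'\setminus\Gamma}\ket0\otimes\Pi_{T\setminus\Gamma}\ket0 .
\]
No projector in these expressions touches any annulus. So every $E_j$ fixes $\xi$ and $\xi'$, and
\[
\Psi=\prod_j(Q_jE_j)\,\xi,\qquad\Psi'=\prod_j(Q_jE_j)\,\xi' .
\]
For each $k$, each of those projectors lies entirely inside or entirely outside $B_{k\ell}(C)$. On the inside, $S$ agrees with $T$ and $S'$ agrees with $T'$. On the outside, $S$ agrees with $S'$ and $T$ agrees with $T'$. Therefore $W_{k\ell}\,\xi=\xi'$ for every $k$. Also $\|\xi'\|^2=\|\xi\|^2\le Z(S\setminus\Gamma)\le Z(S^{\mathrm{far}})$.

\paragraph{The branches with an empty annulus.}
Let $J_k\triangleq\prod_{j<k}\bigl((1-E_j)Q_jE_j\bigr)\prod_{j>k}(Q_jE_j)$. This operator has norm at most $1$ and commutes with $W_{k\ell}$. Since the shells are disjoint,
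\[
R_k\Psi=J_k\,E_kQ_kE_k\,\xi,\qquad R_k\Psi'=J_k\,E_kQ_kE_k\,W_{k\ell}\,\xi .
\]
By~\eqref{eq:comm}, $\|W_{k\ell}R_k\Psi-R_k\Psi'\|\le2\cdot2^{-r}\|\xi\|$.

\paragraph{The branch with no empty annulus.}
Any two projectors $E,Q$ satisfy
\[
\|(1-E)QE\|=\|(1-E)(Q-\tfrac12)E\|\le\tfrac12 .
\]
So $R_\infty\Psi=\prod_j\bigl((1-E_j)Q_jE_j\bigr)\xi$ has norm at most $2^{-r}\|\xi\|$, and the same holds for $R_\infty\Psi'$.

Summing over all branches gives $\|\mathcal V\Psi-\Psi'\|\le2(r+1)2^{-r}\|\xi\|=\frac\theta2\|\xi\|$.\qed

\section{Analysis of Insertion}\label{sec:analysis-insertion}
\subsection{The local lemma for balls (Proof of Lemma~\ref{lem:balls})}
We use induction on $|S|$, for all $u$ simultaneously. The claim is trivial if $S\cap B_d(u)$ is empty. Otherwise, split $S\cap B_d(u)$ into \emph{pieces}, namely its nonempty intersections with the clusters. Starting from $S\setminus B_d(u)$, add the pieces one at a time.

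Consider the step that adds a piece $C$ to the current set $R\subsetneq S$. Define $T$, $T'$ and $R^{\mathrm{far}}$ by~\eqref{eq:sets}, with $R$ in place of $S$. Let $u'$ be the root of the region of the cluster that contains $C$. Then $B_{w+2t}(C)\subseteq B_d(u')$, so the induction hypothesis for $R$ gives
\[
Z(R^{\mathrm{far}})\le Z(R\setminus B_d(u'))\le Z(R)/\beta .
\]
Since $T'\subseteq B_w(C)\subseteq B_{2d}(u)$, we have $Z(T')\ge Z(B_w(C))\ge\gamma$. By~\eqref{eq:star},
\[
Z(R\cup C)\ge Z(R\cup C)Z(T)\ge Z(R)Z(T')\Bigl(1-\frac\theta{\beta\gamma}\Bigr)\ge\Bigl(1-\frac1{2n}\Bigr)Z(B_w(C))\,Z(R).
\]
For pieces of the same color, the sets $B_w(C)$ are at pairwise distance more than $2t$, and they all lie in $B_{2d}(u)$. By~\eqref{eq:indep}, the product of their factors $Z(B_w(C))$ is at least $\gamma$. There are at most $n$ pieces and $L$ colors, so
\[
Z(S)\ge\Bigl(1-\frac1{2n}\Bigr)^n\gamma^L\,Z(S\setminus B_d(u))\ge\beta\,Z(S\setminus B_d(u)).
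\]
This completes the induction. Removing balls one after another gives $Z(V)\ge\beta^n>0$. For the last assertion, apply the bound to $S'$ and the root $u$ of $P_C$, and note that $S'\setminus B_d(u)\subseteq S^{\mathrm{far}}$.\qed

\subsection{The forward and backward passes (Proof of Lemma~\ref{lem:insertion})}
\paragraph{Implementation.}
Step $j$ reads and changes only the seeds in the region of $C_j$. Its set $T$ consists of the nodes of earlier colors in $B_w(C_j)$. So the steps of one color can be executed simultaneously. Each run of $\A$ serves all their regions at once, and nodes outside the regions use arbitrary seeds.

A breadth-first search tells the nodes of $B_{w+2t}(C)$ their distance $D(v)$. The $K$ trials take $Kt$ rounds. Their $K$ outcomes are aggregated along the tree of the region, and the chosen trial is announced, in $O(d+K)$ rounds by pipelining.

All $r$ cuts are tested with two runs. The first run uses $X$ at the nodes $v$ for which $|\{i\mid s_i<D(v)\}|$ is even, and $\widetilde X$ at the other nodes. The second run makes the opposite choice. On the shell $s_i-2t<D(v)\le s_i+2t$, these two assignments are the components of $\sigma_i(X,\widetilde X)$ in some order. Aggregating the $r$ outcomes and announcing the cut takes $O(d+r)=O(d)$ rounds.

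In the \LOCAL{} model the $K$ trials are run concurrently. This proves item~1.

\paragraph{One step.}
Write $\pi_j\triangleq\mu_{S_j}$, so that $\pi_0=\nu$ and $\pi_m=\mu$. For $x\in\Omega_{S_{j-1}}$ and $x'\in\Omega_{S_j}$, let $p_j(x,x')$ be the probability that forward step $j$ takes $x$ to $x'$ without an alarm. Let $p_j^*(x',x)$ be the corresponding probability for the backward step. By Lemma~\ref{lem:exchange}, a step without an alarm always ends in the stated set.

In the forward step, $\widetilde X$ fails to exist with probability at most $(1-\gamma)^K\le\eta$. Given that it exists, it has law $\mu_{T'}$ and is independent of $X$. So if $X\sim\pi_{j-1}$, the pair $(X,\widetilde X)$ has law $\nu\otimes\nu$ conditioned on $H$. By Lemmas~\ref{lem:exchange} and~\ref{lem:balls}, it has no clean cut with probability at most
\[
\frac{2^{-r}Z(S^{\mathrm{far}})}{Z(S)Z(T')}\le\frac{2^{-r}}{\beta\gamma}\le\eta .
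\]
The same argument applies to the backward step started from $\pi_j$, with $H'$ and $Z(S')Z(T)$ in place of $H$ and $Z(S)Z(T')$. In both cases the probability of an alarm is at most $2\eta$.

Up to a factor that does not depend on $x$ and $x'$, the quantity $\pi_{j-1}(x)p_j(x,x')$ is the $\nu\otimes\nu$-measure of the pairs $(x,y)\in H$ whose exchange has first component $x'$. Likewise, $\pi_j(x')p_j^*(x',x)$ is proportional to the measure of the pairs $(x',y')\in H'$ whose exchange has first component $x$. By Lemma~\ref{lem:exchange}, these two sets of pairs have the same measure. So there is a constant $\kappa_j$ such that
\begin{equation}\label{eq:reversal}
\pi_{j-1}(x)\,p_j(x,x')=\kappa_j\,\pi_j(x')\,p_j^*(x',x)\qquad\text{for all }x,x'.
\end{equation}
Summing over $x$ and $x'$ shows that $1-2\eta\le\kappa_j\le(1-2\eta)^{-1}$.

\paragraph{All steps.}
By~\eqref{eq:reversal}, we have the pointwise bounds
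\[
\pi_{j-1}p_j\le(1-2\eta)^{-1}\pi_j\qquad\text{and}\qquad\pi_jp_j^*\le(1-2\eta)^{-1}\pi_{j-1}.
\]
So the probability that the forward pass reaches step $j$ in state $x$ with no alarm is at most $(1-2\eta)^{-n}\pi_{j-1}(x)\le2\pi_{j-1}(x)$. The first alarm therefore occurs at step $j$ with probability at most $4\eta$. The backward pass started from $\mu$ is symmetric. Since $m\le n$, item~2 follows.

Finally, multiply the identities~\eqref{eq:reversal} along a trajectory $x_0,\dots,x_m=x$, and sum over $x_0,\dots,x_{m-1}$. This gives
\[
\Pr[\text{the forward pass ends in $x$ with no alarm}]
=\Bigl(\prod_{j=1}^m\kappa_j\Bigr)\,\mu(x)\,\Pr[\text{the backward pass from $x$ has no alarm}].
\]
The right side is proportional to $\mu^+(x)$, which proves item~3.\qed

\section{Analysis of Optimality}\label{sec:lower}
\subsection{The number of rounds (Proof of item 2 of Theorem~\ref{thm:formal})}
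Let $B=\Theta(\log n)$ be the message size, with $B\ge\log_2n$, and let $k\triangleq(t-1)B$. The first two nodes of the path hold Boolean $N\times k$ matrices that have a $1$ in a common position. In $\A$, the first node picks a uniformly random row and sends its index and its contents, which takes $t$ rounds. The second node outputs the position of a common $1$ in that row, or fails if there is none. The success probability is at least $1/N=\gamma$.

A $T$-round simulation gives a protocol for set disjointness on $Nk$ bits. One party plays the first node, and the other plays all remaining nodes. They stop after $T$ rounds and check the position that was output. The protocol has one-sided error at most $1/3$ and uses $2TB+O(\log(Nk))$ bits. Disjointness requires $\Omega(Nk)$ bits~\cite{KS}, so $T=\Omega(t/\gamma)$.\qed

\medskip
With quantum messages, disjointness requires $\Omega(\sqrt{Nk})$ qubits~\cite{Raz}. For $t=2$, the same reduction gives $T=\Omega(1/\sqrt{\gamma\log n})$.

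\subsection{The radius}
Let $\gamma\le1/8$ and $t\le n/4$. On the path, let every $t$-th node output a fair coin, and let it fail if its coin differs from the previous one. A ball of radius $\rho$ succeeds with probability at least $2^{-2\rho/t-1}$. So the algorithm is $(\rho,\gamma)$-satisfiable for some $\rho=\Omega(t\log\frac1\gamma)$.

In a successful run, the first and last coins are fair and equal. After $o(n)$ rounds of any algorithm, the outputs of these two nodes are independent. Hence no sampler takes $o(n)$ rounds, and the radius in Theorem~\ref{thm:sampling} must be $\Omega(t\log\frac1\gamma)$.

\subsection{The termination convention}
\begin{proposition}\label{prop:halt}
Consider a black-box simulation on the $n$-node path, in which a run of a one-round algorithm occupies one round. Suppose that it is exact for all one-round algorithms with success probability at least $1/2$. Then there is such an algorithm on which, almost surely, the first node does not commit irrevocably to its output within $n-2$ rounds.
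\end{proposition}
\begin{proof}
Let each node $i$ draw $x_i$ uniformly from $\{1,\dots,n^3\}$, send it to node $i+1$, output it, and never fail. Suppose that node $1$ commits within $n-2$ rounds with positive probability. Then there are a value $z$ and sets $I_1,\dots,I_n$ of size at most $n$, with $z\in I_1$, for which the following has positive probability: node $1$ commits to $z$ by that time, and up to that time each node $i$ uses only seeds from $I_i$.

Now change the flags. Node $i\ge2$ fails if $x_{i-1}\in I_{i-1}$ and $x_i\notin I_i$. In addition, node $n$ fails if $x_n\in I_n$. The new algorithm succeeds whenever no $x_i$ lies in $I_i$, which has probability at least $1-1/n\ge1/2$. It never succeeds when $x_1=z$.

On seeds from the sets $I_i$, the two algorithms differ only in the flag of node $n$. This difference cannot reach node $1$ within $n-2$ rounds. So node $1$ still commits to $z$ with positive probability, contradicting exactness.
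\end{proof}

If the nodes must halt at a fixed time, they can omit the Auditing phase. By Lemma~\ref{lem:insertion}, the output is then within total variation distance $n^{-c}$ of the target.

\begin{thebibliography}{99}\small
\bibitem{Ach} D.~Achlioptas. A sampling Lov\'asz local lemma. arXiv:2609.18712, 2026.
\bibitem{AdV} J.~van Apeldoorn and T.~de Vos. A framework for distributed quantum queries in the CONGEST model. In \emph{PODC}, 2022.
\bibitem{vdB} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152, 1993.
\bibitem{FY} W.~Feng and Y.~Yin. On local distributed sampling and counting. In \emph{PODC}, 2018.
\bibitem{FH} J.~M. Flegal and R.~Herbei. Exact sampling for intractable probability distributions via a Bernoulli factory. \emph{Electron. J. Stat.} 6, 2012.
\bibitem{FLMT} P.~Fraigniaud, M.~Luce, F.~Magniez, and I.~Todinca. Even-cycle detection in the randomized and quantum CONGEST model. In \emph{PODC}, 2024.
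\bibitem{FJY} X.~Fu, Y.~Jiang, and Y.~Yin. Perfect simulation of Las Vegas algorithms via local computation. arXiv:2311.11679, 2023.
\bibitem{GHK} M.~Ghaffari, D.~G. Harris, and F.~Kuhn. On derandomizing local distributed algorithms. In \emph{FOCS}, 2018.
\bibitem{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi, and M.~Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882, 2024.
\bibitem{GJL} H.~Guo, M.~Jerrum, and J.~Liu. Uniform sampling through the Lov\'asz local lemma. \emph{J. ACM} 66(3), 2019.
\bibitem{Hou} J.~Houdayer. A cluster Monte Carlo algorithm for 2-dimensional spin glasses. \emph{Eur. Phys. J. B} 22, 2001.
\bibitem{Huber} M.~Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25(4), 2016.
\bibitem{JMP} V.~Jain, C.~Mizgerd, and H.~T. Pham. A general counting and sampling Lov\'asz local lemma. arXiv:2609.23671, 2026.
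\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.} 5(4), 1992.
\bibitem{LM} F.~Le Gall and F.~Magniez. Sublinear-time quantum computation of the diameter in CONGEST networks. In \emph{PODC}, 2018.
\bibitem{LWYZZ} H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang, and C.~Zhou. A counting and sampling Lov\'asz local lemma. arXiv:2608.08616, 2026.
\bibitem{MPX} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.
\bibitem{Peleg} D.~Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.
\bibitem{PS} S.~V. Pemmaraju and J.~Z. Sobel. Exact distributed sampling. arXiv:2303.02714, 2023.
\bibitem{Raz} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.} 67(1), 2003.
\bibitem{She} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304, 2005.
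\bibitem{WY} C.~Wang and Y.~Yin. A sampling Lov\'asz local lemma for large domain sizes. In \emph{FOCS}, 2024.
\bibitem{YLC} T.~J. Yoder, G.~H. Low, and I.~L. Chuang. Fixed-point quantum search with an optimal number of queries. \emph{Phys. Rev. Lett.} 113, 210501, 2014.
\end{thebibliography}

\appendix
\section{Construction of the Schedule (Proof of Lemma~\ref{lem:schedule})}\label{app:schedule}
Let $w'\triangleq w+2t$ and $p\triangleq1/(8w')$. The following is done independently for each color.

Every node $u$ draws an integer shift $\delta_u\ge0$ with $\Pr[\delta_u\ge j]=(1-p)^j$, and truncates it at $d$. Node $v$ joins the \emph{part} of the node $u$ that maximizes $\delta_u-\dist(u,v)$, with ties broken by identifier. All nodes on a shortest path from $u$ to $v$ then join the same part, and $\dist(u,v)\le\delta_u\le d$. The parts and their spanning trees are computed in $O(d)$ rounds by a breadth-first search in which $u$ starts at time $d-\delta_u$ and each node forwards one identifier.

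The parts are the regions of this color. A node $v$ that is not yet in a cluster joins the cluster of its part if $B_{w'}(v)$ lies inside that part. This is tested in $O(w')$ rounds by flooding from the edges between different parts.

Ignore the truncation for the moment. Condition on the winner $u$ at $v$ and on all the other shifts. This conditions $\delta_u$ to be at least some threshold. By memorylessness, $\delta_u$ exceeds the threshold by at least $2w'+1$ with probability $(1-p)^{2w'+1}\ge1/2$. In that case $u$ wins at every node of $B_{w'}(v)$.

Hence, after $L$ colors, some node is left without a cluster with probability at most $n2^{-L}+nL(1-p)^d$, where the second term accounts for the truncation. This is at most $n^{-c-6}$ for suitable $L=O(\log n)$ and $d=O(w\log n)$. A node left without a cluster detects the failure.\qed

\end{document}
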